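\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\Cwf}{\mathcal{C}}
\newcommand{\Fwf}{\mathcal{F}}
\newcommand{\Gwf}{\mathcal{G}}
\newcommand{\Iwf}{\mathcal{I}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\Aor}{\mathbb{A}}
\newcommand{\Bor}{\mathbb{B}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\leqT}{\preceq_{\mathrm T}}
\newcommand{\nleqT}{\not\preceq_{\mathrm T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\menos}{\smallsetminus}
\newcommand{\bv}[1]{[\![#1]\!]}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\hgt}{ht}

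\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The characteristics of the strong measure zero ideal]{On the possible values of the cardinal characteristics of the strong measure zero ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35, 03E40, 28A60}
\keywords{Strong measure zero sets, cardinal invariants, Maharam algebras, shattered iterations}

\begin{document}

\begin{abstract}
We force with a Maharam algebra that the ideal $\SN$ of strong measure zero sets is generated by an increasing chain of prescribed regular length. In particular $\cof(\SN)=\aleph_1<\bfrak$ is consistent with ZFC, which answers a question of Yorioka. We also construct a model of $\add(\SN)<\non(\SN)<\cov(\SN)<\cof(\SN)$, which answers a question of Cardona, Mej\'ia and Rivera-Madrid.
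\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the values that the cardinal characteristics of the ideal $\SN$ of strong measure zero sets can take. For a proper ideal $\Iwf$ on $2^\omega$ that contains the singletons, these cardinals are
\begin{align*}
\add(\Iwf)&:=\min\{|\Fwf|:\Fwf\subseteq\Iwf,\ \textstyle\bigcup\Fwf\notin\Iwf\},\\
\cov(\Iwf)&:=\min\{|\Fwf|:\Fwf\subseteq\Iwf,\ \textstyle\bigcup\Fwf=2^\omega\},\\
\non(\Iwf)&:=\min\{|X|:X\subseteq2^\omega,\ X\notin\Iwf\},\\
\cof(\Iwf)&:=\min\{|\Fwf|:\Fwf\subseteq\Iwf,\ \forall X\in\Iwf\,\exists Y\in\Fwf\,(X\subseteq Y)\}.
\end{align*}
Both $\cov(\Iwf)$ and $\non(\Iwf)$ lie between $\add(\Iwf)$ and $\cof(\Iwf)$. As usual, $\Mwf$ and $\Nwf$ are the meager and null ideals, $\bfrak$ and $\dfrak$ are the bounding and dominating numbers, and $\cfrak=2^{\aleph_0}$.

ZFC proves the following:
\begin{enumerate}[({S}1)]
\item $\SN\subseteq\Nwf$, so $\cov(\Nwf)\le\cov(\SN)$ and $\non(\SN)\le\non(\Nwf)$;
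\item (Miller \cite{Mi}) $\cov(\Mwf)\le\non(\SN)$ and $\add(\Mwf)=\min\{\bfrak,\non(\SN)\}$;
\item (Osuga \cite{Os}) $\cof(\SN)\le2^{\dfrak}$;
\item (Cardona and Mej\'ia \cite[Cor.~4.22]{CM}) if $\dfrak\le\cof(\SN)$ then $\cov(\Mwf)<\cof(\SN)$.
\end{enumerate}
Each of the next statements is known to be consistent:
\begin{enumerate}[({C}1)]
\item (Goldstern, Judah and Shelah \cite{GJS}) $\dfrak=\aleph_1<\add(\SN)=\cfrak=\aleph_2$;
\item (Yorioka \cite{Yo}) $\cof(\SN)<\cfrak$;
\item (\cite{CMR}) $\add(\SN)=\non(\SN)<\cov(\SN)<\cof(\SN)$;
\item (Cardona \cite{Ca}) $\add(\SN)=\cov(\SN)<\non(\SN)<\cof(\SN)$;
\item (Brendle, Cardona and Mej\'ia \cite{BCM}) $\add(\SN)<\cov(\SN)<\non(\SN)<\cof(\SN)$.
\end{enumerate}

Our starting point is the theorem behind (C4). It forces $\add(\SN)=\cov(\SN)=\kappa$, $\non(\SN)=\lambda$ and $\cof(\SN)=\lambda_2$ for suitable cardinals $\kappa\le\lambda$ and $\lambda_2=\lambda_2^\lambda$. So it always gives $\non(\SN)<\cof(\SN)$, because the cofinality is computed as in \cite{Yo} from a dominating number of $\lambda^\lambda$. It also always gives $\cov(\SN)\le\non(\SN)$, because the forcing is a finite support iteration. The same two inequalities hold in (C5). The following questions ask to go beyond them.
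\begin{enumerate}[({Q}1)]
\item (Yorioka \cite{Yo}, see \cite[Question~6.2]{CRS}) Does ZFC prove $\aleph_1<\cof(\SN)$?
\item (\cite[Question~6.1]{CRS}) Which of $\bfrak$, $\dfrak$, $\mathrm{supcof}$, $\non(\Nwf)$ and $\cof(\Nwf)$ are provably at most $\cof(\SN)$?
\item (\cite{CMR,Ca}) Is $\add(\SN)<\non(\SN)<\cov(\SN)<\cof(\SN)$ consistent?
\end{enumerate}
Here $\mathrm{supcof}$ is the supremum of the cofinalities of the Yorioka ideals. We only need that $\dfrak\le\mathrm{supcof}$ (see \cite{Os,BCM}).

For a regular cardinal $\kappa$, write $\kappa\leqT\omega^\omega$ if some sequence of length $\kappa$ in $\omega^\omega$ has no $\le^*$-bounded subsequence of length $\kappa$. This fails when $\kappa<\bfrak$, and also when $\dfrak<\kappa$. Our first result says exactly when a ccc $\omega^\omega$-bounding poset can give all four cardinals the value $\kappa$.

\begin{teorema}[Theorem \ref{thm:chain} and Lemma \ref{lem:necessary}]\label{thmA}
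For a regular uncountable cardinal $\kappa$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\kappa\nleqT\omega^\omega$.
\item Some ccc $\omega^\omega$-bounding poset forces
\[\add(\SN)=\cov(\SN)=\non(\SN)=\cof(\SN)=\kappa.\]
\end{enumerate}
In particular, every model of $\bfrak>\aleph_1$ has a ccc extension where $\cof(\SN)=\aleph_1<\bfrak$.
\end{teorema}

So (Q1) has a negative answer, and none of $\bfrak$, $\dfrak$, $\mathrm{supcof}$ and $\cof(\Nwf)$ is a provable lower bound of $\cof(\SN)$. The closest earlier result is (C1): when that model is built over GCH, (S3) shows that the four cardinals equal $\aleph_2$.

Our second result answers (Q3). Together with (C5), it shows that both orders in which the four cardinals could be pairwise different do occur.

\begin{teorema}[Theorem \ref{thm:four}]\label{thmB}
Assume that $\kappa\le\lambda$ are regular and uncountable, $\lambda^{<\lambda}=\lambda$ and $\lambda_2^\lambda=\lambda_2$. Then some cofinality preserving poset forces
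\[\add(\SN)=\aleph_1,\quad\non(\SN)=\kappa,\quad\cov(\SN)=\cfrak=\lambda,\quad\cof(\SN)=\lambda_2.\]
\end{teorema}

The proof of Theorem \ref{thmA} has three steps.
\begin{enumerate}[({P}1)]
\item We build an exhaustive submeasure on a product of $\kappa$ many finite sets. The construction is modelled on Talagrand's solution of Maharam's problem \cite{Ta}, which builds on work of Roberts \cite{Ro} and Farah \cite{Fa}. From \cite{Ta} we take the thin sets, the shape of the weights, the downward recursion and the ultrafilter limit. We modify it by letting a cover depend on the coordinates already seen, and charging it only for its most expensive branch. This yields Fubini inequalities, and with them exhaustivity for products of any length.
\item The resulting forcing adds $\kappa$ blocks of coordinates. Each block makes the reals added by the earlier blocks a strong measure zero set.
\item By the Fubini inequalities, a real outside an intermediate model avoids all sufficiently fine covers from that model. Hence the sets from (P2) generate $\SN$.
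\end{enumerate}

For Theorem \ref{thmB} we add $\lambda$ random reals together with reals that are Cohen over fewer than $\kappa$ of them. This is the idea of Brendle's shattered iterations \cite{Br}, which force $\cov(\Mwf)=\non(\Nwf)=\kappa$ and $\cov(\Nwf)=\lambda$. We give a short direct construction of a forcing of this kind, for which $\add(\SN)$ and $\cof(\SN)$ can be computed.

Section \ref{sec:pre} collects notation and standard facts, and Section \ref{sec:sub} constructs the submeasure. Theorem \ref{thmA} is proved in Section \ref{sec:chain}. Theorem \ref{thmB} is proved in Section \ref{sec:four}, which does not depend on Sections \ref{sec:sub} and \ref{sec:chain}. Section \ref{sec:open} lists what we leave open.

\section{Preliminaries}\label{sec:pre}

For $s\in2^{<\omega}$ let $[s]:=\{x\in2^\omega:s\subseteq x\}$. For $\sigma\in(2^{<\omega})^\omega$ let $\hgt_\sigma(n):=|\sigma(n)|$ and $[\sigma]_\infty:=\bigcap_m\bigcup_{n\ge m}[\sigma(n)]$.

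\begin{definition}
A set $X\subseteq2^\omega$ belongs to $\SN$ if for every $f\in\omega^\omega$ there is a $\sigma$ with $\hgt_\sigma\ge f$ and $X\subseteq\bigcup_n[\sigma(n)]$.
\end{definition}

It is equivalent to require $X\subseteq[\sigma]_\infty$. The family $\SN$ is a $\sigma$-ideal, and it is closed under images by continuous maps $2^\omega\to2^\omega$. See \cite{BJ} for these facts and for Cohen and random forcing.

Say that $x\in2^\omega$ \emph{has an $h$-gap}, where $h\in\omega^\omega$, if $x$ is zero on $[n,h(n))$ for some $n$. The next two lemmas are forms of Rothberger's classical argument about concentrated sets.

\begin{lemma}\label{lem:conc}
Let $Z\subseteq2^\omega$. If, for every $h$, fewer than $\non(\SN)$ members of $Z$ have no $h$-gap, then $Z\in\SN$.
\end{lemma}

\begin{proof}
Given $f$, choose strings $\sigma(2k)$ of length $f(2k)$ such that $O:=\bigcup_k[\sigma(2k)]$ contains every eventually zero sequence. For each $n$ there is an $h(n)$ such that every $x$ that is zero on $[n,h(n))$ lies in $O$. Hence $Z\menos O\in\SN$, and we cover this set using the odd indices.
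\end{proof}

\begin{lemma}\label{lem:necessary}
Let $\kappa$ be regular and uncountable. If $\kappa\leqT\omega^\omega$ and $\kappa\le\non(\SN)$, then $\kappa<\cof(\SN)$. Consequently {\rm(ii)} implies {\rm(i)} in Theorem \ref{thmA}.
\end{lemma}

\begin{proof}
Let $\la f_\beta:\beta<\kappa\ra$ witness $\kappa\leqT\omega^\omega$, with each $f_\beta$ strictly increasing, and let $X_\beta\in\SN$ for $\beta<\kappa$. The set of reals that are zero outside the range of $f_\beta$ is not in $\SN$, so it has a member $x_\beta\notin X_\beta$. If $x_\beta$ has no $h$-gap, then the range of $f_\beta$ meets every interval $[h^k(0),h^{k+1}(0))$, so $f_\beta(k)<h^{k+1}(0)$ for all $k$. For fixed $h$ this happens for fewer than $\kappa$ many $\beta$. Thus $\{x_\beta:\beta<\kappa\}\in\SN$, and no $X_\beta$ contains this set.

For the last assertion, note that a witness of $\kappa\leqT\omega^\omega$ remains one in every ccc $\omega^\omega$-bounding extension.
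\end{proof}

For $\lambda$ regular and uncountable, $\dfrak_\lambda$ is the cofinality of $\lambda^\lambda$ under the pointwise order (equivalently, under eventual domination). Forcing with a ccc poset does not change it.

A \emph{submeasure} on a Boolean algebra is a monotone subadditive function $\nu$ into $[0,1]$ with $\nu(0)=0$. It is \emph{exhaustive} if $\nu(a_n)\to0$ for every disjoint sequence $\la a_n\ra$. In that case, for every sequence $\la q_i\ra$ and every $\eta>0$,
\begin{equation}\label{eq:exh}
\text{there is an $m$ such that }\ \nu\Big(q_i\menos\bigvee_{j<m}q_j\Big)\le\eta\ \text{ for all }i.
\end{equation}
Otherwise we would find $i_0<i_1<\cdots$ such that the disjoint elements $q_{i_{n+1}}\menos\bigvee_{j\le i_n}q_j$ all have submeasure above $\eta$.

\begin{fact}[{\cite[\S393]{Fr}}]\label{fact:maharam}
Let $\nu$ be a non-zero exhaustive submeasure on a Boolean algebra. Let $\Bor$ be the completion, for the metric $\nu(a\triangle b)$, of the quotient by the $\nu$-null elements. Then $\Bor$ is a complete Boolean algebra that is ccc and weakly distributive, hence $\omega^\omega$-bounding. The extension of $\nu$ to $\Bor$ is a strictly positive submeasure, and it is \emph{continuous}: $\nu(a_n)\to0$ whenever $\la a_n\ra$ decreases to $0$.
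\end{fact}

Such a $\Bor$ is called a \emph{Maharam algebra}. By continuity $\nu$ is countably subadditive, so the Borel--Cantelli lemma holds: if $\sum_n\nu(a_n)<\infty$, then the generic filter contains only finitely many $a_n$. By continuity and the ccc, metrically closed subalgebras of $\Bor$ are complete subalgebras.

\section{An exhaustive submeasure on long products}\label{sec:sub}

Fix an ordinal $\delta>0$ and non-empty finite sets $T_\xi$ for $\xi<\delta$. Let $\Cwf$ be the algebra of clopen subsets of $T:=\prod_{\xi<\delta}T_\xi$. For $\beta\le\delta$, let $\Cwf_\beta$ consist of the clopen sets that depend only on coordinates below $\beta$. For $x,z\in T$ and $E\in\Cwf$ put
\[x^\beta z:=x\res\beta\cup z\res[\beta,\delta),\qquad E[x,\beta]:=\{z\in T:x^\beta z\in E\}.\]
We call $E[x,\beta]$ a \emph{section} of $E$. A clopen set has only finitely many sections. Note that $E[x,\beta][y,\gamma]=E[x^\beta y,\gamma]$ when $\beta\le\gamma$.

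This section is devoted to the following result.

\begin{theorem}\label{thm:sub}
There are an exhaustive submeasure $\nu$ on $\Cwf$ and positive integers $N_k$ $(k\ge1)$ with the following properties, where $E\in\Cwf$, $\beta\le\delta$ and $0<\varepsilon\le1/4$ are arbitrary.
\begin{enumerate}[\rm(a)]
\item $\nu(\{z:z(\xi)=\tau\})\ge2/3$ for all $\xi<\delta$ and $\tau\in T_\xi$.
\item Let $\xi+N_k\le\delta$. For $j<N_k$, let $Y_j:T\to T_{\xi+j}$ be continuous and depend only on coordinates below $\xi$. Then $\nu(\{z:\forall j<N_k\ z(\xi+j)\ne Y_j(z)\})\le2^{-k}$.
\item $\nu(E)\le\nu(\{x:\nu(E[x,\beta])>\varepsilon\})+2\varepsilon$.
\item If $\nu(E)<\varepsilon$, then $\nu(\{x:\nu(E[x,\beta])>2\varepsilon\})\le2\varepsilon$.
\end{enumerate}
\end{theorem}

For $\delta=\omega$ and $|T_n|\to\infty$, clause (a) shows that $\nu$ is not uniformly exhaustive. The existence of such an exhaustive submeasure is Talagrand's theorem \cite{Ta}. The proof below does not assume it.

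For $k,n\ge1$ define
\[L_k:=2^{k+2},\qquad\rho_k:=2^{4^{-k-2}},\qquad w_k(n):=\max\big\{2^{-k},(L_k/n)^{\log_3\rho_k}\big\},\]
and choose $N_k$ with $w_k(N_k)=2^{-k}$. Then
\begin{equation}\label{eq:w}
w_k(n)<1\ \text{ implies }\ n>L_k,\qquad w_l(n')\le\rho_kw_l(n)\ \text{ if }l\ge k\text{ and }n'\ge n/3.
\end{equation}

\begin{definition}
Fix $p\ge1$. We define $\varphi_k=\varphi^p_k:\Cwf\to[0,1]$ for $k=p,p-1,\dots,1$.

For $k<p$, a \emph{$k$-test} consists of ordinals $\gamma_0<\dots<\gamma_n\le\delta$ with $n\ge1$, a set $D\in\Cwf_{\gamma_0}$, and sets $H_j\in\Cwf_{\gamma_j}$ $(1\le j\le n)$ such that
\[\varphi_{k+1}(H_j[x,\gamma_{j-1}])>2^{-k}\quad\text{for all }x\in T.\]
The test \emph{starts} at $\gamma_0$, is \emph{active} at the points of $D$, has \emph{weight} $w_k(n)$, and \emph{covers} the points of $D\menos\bigcup_jH_j$. Its $j$-th \emph{round} is $(\gamma_{j-1},\gamma_j,H_j)$, which \emph{begins} at $\gamma_{j-1}$ and \emph{ends} at $\gamma_j$.

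For $k\le p$, a \emph{$k$-family} is a finite list of tests, each an $l$-test for some $l$ with $k\le l<p$. It \emph{covers} $E$ if each point of $E$ is covered by one of its tests. Its \emph{cost at $z$} is the total weight of the tests active at $z$, and its \emph{cost} is the maximum of this over $z\in T$. Let
\[\varphi_k(E):=\inf\big(\{1\}\cup\{\text{cost of }\Fwf:\Fwf\text{ is a $k$-family covering }E\}\big).\]
\end{definition}

Thus $\varphi_p(E)=1$ for $E\ne\emptyset$. Each $\varphi_k$ is a submeasure, and $\varphi_k\le\varphi_{k+1}$. We always discard tests with $D=\emptyset$. So, by \eqref{eq:w}, every $l$-test in a family of cost below $1$ has more than $L_l$ rounds.

Until the end of Lemma \ref{lem:step}, fix $k\le p$ and write $\psi:=\varphi_k$, $\rho:=\rho_k$ and $c:=\psi(T)$. ``Family'' means $k$-family. We use three operations on a family $\Fwf$ of cost $u<1$ that covers a set $E$.

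\smallskip
\emph{Sections.} Suppose that all tests of $\Fwf$ start at or after $\beta$. Replace every $D$ and $H_j$ by $D[x,\beta]$ and $H_j[x,\beta]$. The result is a family that covers $E[x,\beta]$. Its cost at $z$ is the cost of $\Fwf$ at $x^\beta z$.

\smallskip
\emph{Halving.} The \emph{first half} of a test with $n$ rounds keeps $D$ and the first $\lfloor n/2\rfloor$ rounds. The \emph{second half} keeps $D$ and the other rounds. Each half covers every point that the test covers, and has at most $\rho$ times its weight. Let $\Fwf^-$ be the family of first halves.

\smallskip
\emph{Splitting at $\gamma\le\delta$.} In each test, all rounds but at most one either end at or before $\gamma$, or begin after $\gamma$. Keep $D$ and the larger of these two groups of rounds (either one in case of a tie). Call the new test \emph{early} or \emph{late} accordingly. The new family covers $E$ and has cost at most $\rho u$. Let $C$ be the set of points covered by early tests, and let $a(x)$ be the cost of the early tests at $x$. Both depend only on coordinates below $\gamma$. Taking sections of the late tests, we get:
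\begin{equation}\label{eq:split}
\parbox{0.84\textwidth}{if $x\notin C$, $\beta\in\{\gamma,\gamma+1\}$ and $\beta\le\delta$, then $E[x,\beta]$ is covered by a family of cost at most $\rho u-a(x)$ whose tests start after $\gamma$.}
\end{equation}

\begin{lemma}\label{lem:half}
Let $\Fwf$ be a family of cost $u<1$ that covers $E\in\Cwf$.
\begin{enumerate}[\rm(i)]
\item If $z$ is not covered by any test of $\Fwf^-$ that starts before $\beta$, then $\psi(E[z,\beta])\le\rho u$.
\item Suppose that $E$ is exactly the set of points covered by $\Fwf$, that $\rho u<c$, and that $\psi(E)>\rho\alpha$ where $\alpha>0$. Then the cost of $\Fwf$ exceeds $\alpha$ at some point outside $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that the first half of a test ends at or before $\beta$. This half does not cover $z$, so it covers no point $z^\beta y$, and neither does the whole test. The second halves of the remaining tests start after $\beta$. Their sections cover $E[z,\beta]$ at cost at most $\rho u$.

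(ii) Let $a_\beta(z)$ be the total weight of the tests of $\Fwf$ that are active at $z$ and start at or before $\beta$. It depends only on $z\res\beta$. Obtain $\Gwf$ from $\Fwf$ by replacing, in each test, $D$ by $\{z\in D:a_{\gamma_0}(z)\le\alpha\}$. Then $\Gwf$ has cost at most $\min\{\alpha,u\}$. So $\Gwf^-$ has cost at most $\rho\alpha$, and some $z\in E$ is not covered by $\Gwf^-$. The cost of $\Fwf$ at $z$ exceeds $\alpha$, since otherwise $\Gwf$ would cover $z$.

Let $\beta$ be least with $a_\beta(z)>\alpha$. A test of $\Fwf$ that starts before $\beta$ and is active at $z$ is still active at $z$ in $\Gwf$. Hence (i) applies and gives $\psi(E[z,\beta])\le\rho u<c$. So there is a $z'\notin E$ with $z'\res\beta=z\res\beta$, and $a_\beta(z')>\alpha$.
\end{proof}

The next lemma says that, while staying away from a set $E$, we can either enter a given large set or make $E$ noticeably smaller.

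\begin{lemma}\label{lem:step}
Let $\beta\le\gamma'\le\gamma\le\delta$ and $0<\varepsilon<c$. Let $H\in\Cwf_\gamma$ satisfy $\psi(H[y,\gamma'])>\varepsilon$ for all $y$. Suppose that $\psi(E[x,\beta])<u$ and $\rho^3u\le c$. Then there is a $z$ with $z\res\beta=x\res\beta$ such that
\begin{enumerate}[\rm(i)]
\item $\psi(E[z,\beta'])<\rho^2u$ whenever $\beta\le\beta'\le\delta$, and
\item $z\in H$ or $\psi(E[z,\gamma])<\rho^2u-\varepsilon/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\beta=0$: replace $E$ and $H$ by $E[x,\beta]$ and $H[x,\beta]$, and at the end replace $z$ by $x^\beta z$.

First, $\psi(H)\ge\varepsilon/\rho$. Otherwise some family of cost below $\varepsilon/\rho$ covers $H$. Its first halves have cost below $c$, so they miss a point $y$, and Lemma \ref{lem:half}(i) gives $\psi(H[y,\gamma'])<\varepsilon$, a contradiction. Since $\rho^2<2$, it follows that $\psi(H)>\rho\varepsilon/2$.

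Let $\Fwf$ cover $E$ at cost $u_0<u$, and let $E^-\supseteq E$ be the set of points covered by $\Fwf^-$. Split $\Fwf^-$ at $\gamma$, obtaining $C$ and $a$. The early tests have cost at most $\rho^2u_0$, and $\rho^3u_0<c$. If $H\not\subseteq C$, choose $z\in H\menos C$. Otherwise $\psi(C)>\rho\varepsilon/2$, and Lemma \ref{lem:half}(ii) for the early tests gives a $z\notin C$ with $a(z)>\varepsilon/2$. In both cases \eqref{eq:split} yields
\[\psi(E[z,\gamma])\le\psi(E^-[z,\gamma])\le\rho^2u_0-a(z)<c.\]
This proves (ii). It also shows that $E^-[z,\gamma]\ne T$, so we can change $z$ on $[\gamma,\delta)$ to get $z\notin E^-$. The change does not affect (ii), and now (i) follows from Lemma \ref{lem:half}(i).
\end{proof}

\begin{lemma}\label{lem:large}
For all $k\le p$ we have $\varphi_k(T)>3/4$, and $\varphi_k(\{z:z(\xi)=\tau\})\ge2/3$ for all $\xi<\delta$ and $\tau\in T_\xi$.
\end{lemma}

\begin{proof}
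We show by downward induction on $k<p$ that
\begin{equation}\label{eq:ind}
\varphi_k(T)\ge\rho_{k+1}^{-2L_k-1}\varphi_{k+1}(T).
\end{equation}
Since $\varphi_p(T)=1$ and $\sum_{k\ge1}(2L_k+1)4^{-k-3}<1/4$, this gives $\varphi_k(T)\ge2^{-1/4}>3/4$ at each stage of the induction.

Write $\psi:=\varphi_{k+1}$, $\rho:=\rho_{k+1}$, $c:=\psi(T)$, $L:=L_k$ and $u:=\rho^{-2L-1}c$. Suppose that a $k$-family $\Fwf$ of cost below $u$ covers $T$. Let $E$ be the set of points covered by its $l$-tests with $l>k$, so $\psi(E)<u$. Each $k$-test of $\Fwf$ has more than $L$ rounds, and fewer than $2^k$ of these tests are active at any one point.

We construct points $z_s$, ordinals $0=\beta_0<\beta_1<\cdots$ and numbers $u_s\le\rho^{2s}u$, with $z_{s+1}\res\beta_s=z_s\res\beta_s$. We stop when $\beta_s=\delta$ or $s=L$. Call a $k$-test of $\Fwf$ \emph{pending at stage $s$} if it starts at or before $\beta_s$, is active at $z_s$, and $z_s\notin H_j$ for each of its rounds that ends at or before $\beta_s$. We maintain:
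\begin{enumerate}[(1)]
\item $\psi(E[z_s,\beta_s])<u_s$;
\item each test pending at stage $s$ has at most $s$ rounds that begin before $\beta_s$.
\end{enumerate}

Start with any $z_0$ and with $u_0:=u$. Suppose that $s<L$ and $\beta_s<\delta$. By (2), each pending test has a round that begins at or after $\beta_s$. Among all such rounds of pending tests, choose one, $(\gamma',\gamma,H)$, with $\gamma$ least. If no test is pending, put $(\gamma',\gamma,H):=(\delta,\delta,T)$. Since $\rho^3u_s\le c$, we can apply Lemma \ref{lem:step} (for $k+1$) with $x=z_s$, $\beta=\beta_s$, the bound $u_s$ and $\varepsilon=2^{-k}$. Let $z_{s+1}$ be the point it gives. Let $\beta_{s+1}$ be the least ordinal in $(\beta_s,\gamma)$ at which a $k$-test of $\Fwf$ active at $z_{s+1}$ starts. If there is none, let $\beta_{s+1}:=\gamma$. The step is of one of the following kinds:
\begin{enumerate}[(A)]
\item $\beta_{s+1}<\gamma$;
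\item $\beta_{s+1}=\gamma$, $z_{s+1}\in H$, and some test was pending;
\item $\beta_{s+1}=\gamma$ and $z_{s+1}\notin H$;
\item $\beta_{s+1}=\delta$ and no test was pending.
\end{enumerate}
Put $u_{s+1}:=\rho^2u_s-2^{-k-1}$ in case (C), and $u_{s+1}:=\rho^2u_s$ otherwise. Then (1) holds by Lemma \ref{lem:step}.

To check (2), take a test pending at stage $s+1$. If it starts after $\beta_s$, then it starts at $\beta_{s+1}$, and none of its rounds begins earlier. Otherwise it was pending at stage $s$. At most one of its rounds begins in $[\beta_s,\beta_{s+1})$, because the first of two such rounds would end before $\gamma$. So (2) holds.

Now count the steps. Each step (A) reaches the start of a new $k$-test, and each step (B) makes a $k$-test cease to be pending for good. All these tests are active at the last point constructed. So there are fewer than $2^k$ steps of each of these two kinds. If $d$ of the first $s$ steps are of kind (C), then
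\[0<u_s\le\rho^{2s}u-d2^{-k-1}<1-d2^{-k-1},\]
so $d<2^{k+1}$. There is at most one step (D). Hence there are fewer than $L$ steps, and the construction stops with $\beta_s=\delta$ for some $s<L$.

By (2) no test is pending at this stage, so no $k$-test of $\Fwf$ covers $z_s$. By (1), $\psi(E[z_s,\delta])<c$, which means that $z_s\notin E$. So $\Fwf$ does not cover $z_s$. This contradiction proves \eqref{eq:ind}.

Finally, suppose that a $k$-family of cost $u<2/3$ covers $E:=\{z:z(\xi)=\tau\}$. Then $\rho_ku<\varphi_k(T)$. Split the family at $\xi$. The set $C\in\Cwf_\xi$ is not all of $T$, so there is an $x\notin C$ with $x(\xi)=\tau$. By \eqref{eq:split}, $T=E[x,\xi+1]$ is covered at cost at most $\rho_ku$, a contradiction.
\end{proof}

Fix a non-principal ultrafilter $U$ on $\omega$ and let $\nu_k(E):=\lim_{p\to U}\varphi^p_k(E)$. These are submeasures, $\nu_k\le\nu_{k+1}$, and $\nu_k(\{z:z(\xi)=\tau\})\ge2/3$.

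\begin{lemma}\label{lem:limit}
Let $k\ge1$, $E\in\Cwf$ and $0<\varepsilon\le1/4$.
\begin{enumerate}[\rm(i)]
\item Let $\gamma_0<\dots<\gamma_{N_k}\le\delta$ and $H_j\in\Cwf_{\gamma_j}$ for $1\le j\le N_k$. If $\nu_{k+1}(H_j[x,\gamma_{j-1}])>2^{-k}$ for all $x$ and $j$, then $\nu_k(T\menos\bigcup_jH_j)\le2^{-k}$.
\item Let $\beta_1\le\dots\le\beta_n\le\delta$ and $D_j\in\Cwf_{\beta_j}$. If $\nu_k(E[x,\beta_j])\le\varepsilon$ for all $j$ and $x\in D_j$, then $\nu_k(E\cap\bigcup_jD_j)\le2\varepsilon$.
\item If $\nu_k(E)<\varepsilon$ and $\beta\le\delta$, then $\nu_k(\{x:\nu_k(E[x,\beta])>2\varepsilon\})\le2\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only finitely many sections are involved. So for $U$-many $p$ the given data, with $D=T$, form a $k$-test of weight $2^{-k}$.

(ii) Removing from each $D_j$ the earlier ones, we may assume that the $D_j$ are disjoint. Subdividing them, we may assume that they are non-empty and that $E[x,\beta_j]$ is the same set $E_j$ for all $x\in D_j$. Then $E\cap D_j\subseteq E_j$, and $E_j[y,\beta_j]=E_j$ for every $y$.

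For $U$-many $p$, each $E_j$ is covered by a $k$-family of cost below $2\varepsilon/\rho_k$. Split it at $\beta_j$. The early tests have cost below $2\varepsilon<\varphi_k(T)$, so they miss a point. By \eqref{eq:split}, $E_j$ is covered at cost below $2\varepsilon$ by tests that start after $\beta_j$. In each of these tests replace $D$ by $D\cap D_j$. The tests so obtained, for all $j$ together, cover $E\cap\bigcup_jD_j$. Their cost is below $2\varepsilon$ because the $D_j$ are disjoint.

(iii) Call the set $S$. For $U$-many $p$, some $k$-family $\Fwf$ covers $E$ at cost below $\varepsilon$, and $\varphi_k(E[x,\beta])>2\varepsilon$ for all $x\in S$. By Lemma \ref{lem:half}(i), $\Fwf^-$ covers $S$.
\end{proof}

\begin{lemma}\label{lem:exh}
Every $\nu_k$ is exhaustive.
\end{lemma}

\begin{proof}
We show by induction on $\gamma\le\delta$ that all $\nu_k$ are exhaustive on $\Cwf_\gamma$. This is trivial for $\gamma=0$. Let $\la E_i:i<\omega\ra$ be a disjoint sequence in $\Cwf_\gamma$.

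If $\gamma=\xi+1$, write $E_i=\bigcup_{\tau\in T_\xi}(E_i^\tau\cap\{z:z(\xi)=\tau\})$ with $E_i^\tau\in\Cwf_\xi$. For each $\tau$ the sets $E^\tau_i$ are disjoint, so $\nu_k(E_i)\le\sum_\tau\nu_k(E_i^\tau)\to0$.

Let $\gamma$ be a limit. Fix $l\ge2$, and put $\varepsilon:=2^{-l}$ and $N:=N_l$. We choose $0=\gamma_0<\dots<\gamma_N<\gamma$. Given $\gamma_{j-1}$, let
\[Q^j_i:=\{x:\nu_{l+1}(E_i[x,\gamma_{j-1}])>\varepsilon\}\in\Cwf_{\gamma_{j-1}}.\]
By the induction hypothesis and \eqref{eq:exh}, there is an $m_j$ such that $Q^j:=\bigcup_{i<m_j}Q^j_i$ satisfies $\nu_l(Q^j_i\menos Q^j)\le\varepsilon/N$ for all $i$. Put
\[H_j:=(T\menos Q^j)\cup\bigcup_{i<m_j}E_i,\]
and choose $\gamma_j\in(\gamma_{j-1},\gamma)$ with $H_j\in\Cwf_{\gamma_j}$.

If $x\notin Q^j$, then $H_j[x,\gamma_{j-1}]=T$. If $x\in Q^j$, then this section contains a set $E_i[x,\gamma_{j-1}]$ with $x\in Q_i^j$. In both cases $\nu_{l+1}(H_j[x,\gamma_{j-1}])>\varepsilon$.

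Now let $i\ge\max_jm_j$. By disjointness $E_i\cap H_j\subseteq T\menos Q^j$, so
\[E_i\subseteq\Big(T\menos\bigcup_jH_j\Big)\cup\bigcup_j(Q^j_i\menos Q^j)\cup\Big(E_i\cap\bigcup_j(T\menos Q^j_i)\Big).\]
The three sets on the right have $\nu_l$-submeasure at most $\varepsilon$, $\varepsilon$ and $2\varepsilon$, by Lemma \ref{lem:limit}(i), the choice of the $m_j$, and Lemma \ref{lem:limit}(ii), respectively. Hence $\limsup_i\nu_l(E_i)\le4\cdot2^{-l}$. As $\nu_k\le\nu_l$ for all $l\ge k$, we conclude that $\nu_k(E_i)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Let $\nu:=\nu_1$. It is exhaustive by Lemma \ref{lem:exh}, and (a) follows from Lemma \ref{lem:large}. For (b), put $\gamma_j:=\xi+j$ and $H_{j+1}:=\{z:z(\xi+j)=Y_j(z)\}$. Each $H_{j+1}[x,\gamma_j]$ has the form $\{z:z(\xi+j)=\tau\}$, so Lemma \ref{lem:limit}(i) applies. Clause (c) follows from Lemma \ref{lem:limit}(ii) with $n=1$, and (d) is Lemma \ref{lem:limit}(iii).
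\end{proof}

\section{Model where $\SN$ is generated by a chain}\label{sec:chain}

In this section we complete the proof of Theorem \ref{thmA}. Let $\kappa$ be regular and uncountable. Apply Theorem \ref{thm:sub} with $\delta=\kappa$, where $T_{\omega\alpha+n}$ is the set $2^n$ of binary strings of length $n$. Let $\Bor$ be the Maharam algebra obtained from $\nu$ by Fact \ref{fact:maharam}. It adds a point $\dot z$ of $\prod_{\xi<\kappa}T_\xi$ with $\bv{\dot z\in E}=E$ for $E\in\Cwf$.

For $\beta<\kappa$, the metric closure $\Bor_\beta$ of $\Cwf_\beta$ is a complete subalgebra of $\Bor$. If $G$ is $\Bor$-generic, put
\[R_\beta:=2^\omega\cap V[G\cap\Bor_\beta].\]
Every countable subset of $\Bor$ is contained in some $\Bor_\beta$. So every name for a real is equivalent to a $\Bor_\beta$-name for some $\beta<\kappa$.

\begin{lemma}\label{lem:cover}
$\Bor$ forces $R_\beta\in\SN$ for every $\beta<\kappa$.
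\end{lemma}

\begin{proof}
We may assume that $\beta$ is a limit ordinal. Since $\Bor$ is $\omega^\omega$-bounding, it suffices to cover $R_\beta$ by some $\sigma$ with $\hgt_\sigma\ge h$, for each increasing $h\in\omega^\omega\cap V$. For $k\ge1$ let $n_k:=h(N_1+\dots+N_k)$, and let $\dot S_k$ be the list of the $N_k$ strings
\[\dot z(\beta+n_k+j)\res n_k\qquad(j<N_k).\]
Let $\dot\sigma$ be the concatenation of the lists $\dot S_1,\dot S_2,\dots$. Then $\hgt_{\dot\sigma}\ge h$.

Let $\dot y$ be a $\Bor_\beta$-name for a member of $2^\omega$, and fix $k$ and $\eta>0$. Since $\Cwf_\beta$ is metrically dense in $\Bor_\beta$, there is a continuous $Y:T\to2^{n_k}$, depending only on coordinates below $\beta$, with $\nu(\bv{\dot y\res n_k\ne Y(\dot z)})<\eta$. Apply Theorem \ref{thm:sub}(b) with $\xi=\beta+n_k$, where $Y_j$ is $Y$ followed by $j$ zeros. It gives $\nu(\bv{\dot y\res n_k\notin\dot S_k})\le2^{-k}+\eta$. As $k$ and $\eta$ were arbitrary, $\dot y\in\bigcup_n[\dot\sigma(n)]$ is forced.
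\end{proof}

For the converse we need a conditional submeasure over $\Bor_\beta$.

\begin{lemma}\label{lem:cond}
Fix $\beta<\kappa$. To each $a\in\Bor$ one can assign a $\Bor_\beta$-name $\dot\nu(a)$ for a number in $[0,1]$ so that:
\begin{enumerate}[\rm(i)]
\item if $e\in\Bor_\beta$ and $e\wedge a\le a'$, then $e\Vdash\dot\nu(a)\le\dot\nu(a')$;
\item $\nu(a_n)\to0$ if and only if $\nu(\bv{\dot\nu(a_n)>\varepsilon})\to0$ for every $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $E\in\Cwf$, the function $x\mapsto\nu(E[x,\beta])$ depends on finitely many coordinates below $\beta$. Let $\dot\nu(E)$ name its value at $\dot z$. Then $|\dot\nu(E)-\dot\nu(E')|\le\dot\nu(E\triangle E')$ is forced.

Say that $\la E_n\ra$ \emph{approximates} $a\in\Bor$ if $E_n\in\Cwf$ and $\sum_n\nu(a\triangle E_n)<\infty$. In this case Theorem \ref{thm:sub}(d) and the Borel--Cantelli lemma show that $\sum_n\dot\nu(E_n\triangle E_{n+1})<\infty$ is forced. Let $\dot\nu(a)$ name $\lim_n\dot\nu(E_n)$. Interleaving two approximating sequences shows that the limit does not depend on the sequence.

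(i) Approximate $e$, $a$ and $a'$ by $\la D_n\ra$, $\la E_n\ra$ and $\la E'_n\ra$, with $D_n\in\Cwf_\beta$. We may replace $E_n'$ by $E'_n\cup(D_n\cap E_n)$. Now $e$ forces $\dot z\in D_n$ for almost all $n$, and $\dot\nu(E_n)\le\dot\nu(E_n')$ for such $n$.

(ii) For sequences in $\Cwf$ this follows from Theorem \ref{thm:sub}(c),(d). In general, the continuity of $\nu$ lets us choose $E_n\in\Cwf$ with $\nu(a_n\triangle E_n)<2^{-n}$ and $\nu(\bv{|\dot\nu(a_n)-\dot\nu(E_n)|>2^{-n}})<2^{-n}$. Neither side of (ii) changes when $a_n$ is replaced by $E_n$.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $\beta<\kappa$ and suppose that $b\Vdash\dot y\in2^\omega\menos R_\beta$. Then there is an $f\in\omega^\omega$ such that, for every $\Bor_\beta$-name $\dot\sigma$ for a member of $(2^{<\omega})^\omega$,
\[b\Vdash\text{``if $f\le^*\hgt_{\dot\sigma}$ then $\dot y\notin[\dot\sigma]_\infty$''.}\]
\end{lemma}

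\begin{proof}
For a $\Bor_\beta$-name $\dot s$ of a finite string let $a_{\dot s}:=b\wedge\bv{\dot s\subseteq\dot y}$. In particular $a_s$ is defined for $s\in2^{<\omega}$. By Lemma \ref{lem:cond}(i), $\bv{\dot s=s}$ forces $\dot\nu(a_{\dot s})=\dot\nu(a_s)$, and $\dot\nu(a_t)\le\dot\nu(a_s)$ is forced when $s\subseteq t$. So the numbers $\dot\theta_n:=\max_{s\in2^n}\dot\nu(a_s)$ are forced to decrease to a limit $\dot\theta$.

By K\"onig's lemma in the $\Bor_\beta$-extension, there is a $\Bor_\beta$-name $\dot x$ for a member of $2^\omega$ such that $\dot\nu(a_{\dot x\res n})\ge\dot\theta$ is forced for all $n$. The elements $a_{\dot x\res n}$ decrease to $b\wedge\bv{\dot x=\dot y}=0$, so $\nu(a_{\dot x\res n})\to0$. By Lemma \ref{lem:cond}(ii), $\dot\theta=0$ is forced. By continuity, $\nu(\bv{\dot\theta_n>\varepsilon})\to0$ for every $\varepsilon>0$.

Let $\dot s_n$ be any $\Bor_\beta$-names for members of $2^n$. Then $\dot\nu(a_{\dot s_n})\le\dot\theta_n$ is forced, so $\nu(a_{\dot s_n})\to0$ by Lemma \ref{lem:cond}(ii). Since the names were arbitrary, the convergence is uniform in them. So there is an $f$ such that $\nu(a_{\dot s})\le2^{-n}$ for every $n$ and every $\Bor_\beta$-name $\dot s$ for a member of $2^{f(n)}$.

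Given $\dot\sigma$, let $\dot t_n$ be $\dot\sigma(n)$, cut or padded to length $f(n)$. Then $\sum_n\nu(a_{\dot t_n})<\infty$, so $b$ forces that $\dot t_n\subseteq\dot y$ for only finitely many $n$.
\end{proof}

\begin{theorem}\label{thm:chain}
If $\kappa\nleqT\omega^\omega$, then $\Bor$ forces
\[\SN=\{X\subseteq2^\omega:\exists\beta<\kappa\ (X\subseteq R_\beta)\},\]
and hence $\add(\SN)=\cov(\SN)=\non(\SN)=\cof(\SN)=\kappa$.
\end{theorem}

\begin{proof}
One inclusion is Lemma \ref{lem:cover}. For the other, suppose that $b\ne0$ forces that $\dot X\in\SN$ and that no $R_\beta$ contains $\dot X$. Choose names $\dot y_\beta$ with $b\Vdash\dot y_\beta\in\dot X\menos R_\beta$, and let $f_\beta$ be given by Lemma \ref{lem:avoid}. Since $\kappa\nleqT\omega^\omega$, there is an $f$ such that $f_\beta\le^*f$ for $\kappa$ many $\beta$.

Choose $\dot\sigma$ such that $b$ forces $\hgt_{\dot\sigma}\ge f$ and $\dot X\subseteq[\dot\sigma]_\infty$. Take $\beta$ with $f_\beta\le^*f$ so large that $\dot\sigma$ is equivalent to a $\Bor_\beta$-name. Then $b\Vdash\dot y_\beta\notin[\dot\sigma]_\infty$, a contradiction.

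The $R_\beta$ increase and $\kappa$ remains regular. So $\kappa\le\add(\SN)$ and $\cof(\SN)\le\kappa$ are forced.
\end{proof}

\begin{corollary}
For any regular uncountable $\kappa<\lambda$, some ccc poset forces
\[\add(\Mwf)=\cov(\Mwf)=\add(\SN)=\cof(\SN)=\kappa<\bfrak=\dfrak=\lambda.\]
\end{corollary}

\begin{proof}
Force $\bfrak=\dfrak=\lambda$ by a finite support iteration of Hechler forcing, and then force with $\Bor$. Being ccc and $\omega^\omega$-bounding, $\Bor$ preserves $\bfrak$ and $\dfrak$. The rest follows from Theorem \ref{thm:chain} and (S2).
\end{proof}

\section{Model for $\add(\SN)<\non(\SN)<\cov(\SN)<\cof(\SN)$}\label{sec:four}

In this section we prove Theorem \ref{thmB}. Let $\kappa\le\lambda$ be regular and uncountable with $\lambda^{<\kappa}=\lambda$. Let $\mu$ be the product measure on $\Omega:=(2^\omega)^\lambda$. List $[\lambda]^{<\kappa}$ as $\la A_i:i<\lambda\ra$ so that each set appears $\lambda$ times.

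\begin{definition}
Let $\Por_i$ consist of the continuous functions $p:\Omega\to2^n$, for $n<\omega$, that depend only on coordinates in $A_i$. We call $n$ the \emph{length} of $p$. Put $q\le p$ if $q(x)\supseteq p(x)$ for all $x$. Let $\Por$ be the finite support product of the $\Por_i$.
\end{definition}

A condition depends on finitely many bits, so these posets are the same in every extension. A $\Por$-generic filter $G$ gives continuous functions $g_i:\Omega\to2^\omega$, where $g_i(x)$ depends only on $x\res A_i$. Let $r\in\Omega$ be random over $V[G]$, and put $c_i:=g_i(r)$.

The poset $\Por$ may collapse cardinals, so we keep only $r$ and $c:=\la c_i:i<\lambda\ra$. For a Baire set $E\subseteq\Omega\times(2^\omega)^\lambda$ coded in $V$, let $b_E:=\bv{(\dot r,\dot c)\in E}$, computed in the completion of the two-step iteration that adds $G$ and $r$. Let $\Aor$ be the $\sigma$-subalgebra formed by these values. Write
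\[\mu_G(E):=\mu(\{x\in\Omega:(x,\la g_i(x):i<\lambda\ra)\in E\}).\]
Then $b_E=0$ if and only if $\Por$ forces $\mu_G(E)=0$.

\begin{lemma}\label{lem:ccc}
$\Aor$ is ccc.
\end{lemma}

\begin{proof}
Suppose that $b_{E_\alpha}$ $(\alpha<\omega_1)$ are non-zero and pairwise disjoint. After thinning out, there are $\varepsilon>0$ and conditions $p_\alpha\Vdash\mu_G(E_\alpha)>\varepsilon$ such that the supports form a $\Delta$-system with root $R$ and, for $i\in R$, the length $n_i$ of $p_\alpha(i)$ does not depend on $\alpha$. Let $S:=\prod_{i\in R}2^{n_i}$ and fix an integer $n>|S|/\varepsilon$. Take a generic $G$ that contains the part of $p_\alpha$ outside $R$ for every $\alpha<n$.

Suppose that $q\in\prod_{i\in R}\Por_i$ and that each $q(i)$ has length $n_i$. Obtain $G^q$ from $G$ by overwriting the first $n_i$ digits of $g_i(x)$ with $q(i)(x)$, for all $i\in R$ and $x\in\Omega$. Overwriting is an isomorphism in $V$ between the cones below any two such conditions, and $G$ contains one of them. So $G^q$ is generic, $q\in G^q$ and $V[G^q]=V[G]$.

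Regard each $s\in S$ as a tuple of constant functions, and let $q_\alpha:=p_\alpha\res R$. For every $x$, the functions given by $G^{q_\alpha}$ take the same values at $x$ as those given by $G^s$, where $s=\la q_\alpha(i)(x):i\in R\ra$. Since $p_\alpha\in G^{q_\alpha}$ for $\alpha<n$,
\[n\varepsilon<\sum_{\alpha<n}\mu_{G^{q_\alpha}}(E_\alpha)\le\sum_{s\in S}\sum_{\alpha<n}\mu_{G^s}(E_\alpha)\le|S|.\]
The last inequality holds because $\mu_{G^s}(E_\alpha\cap E_{\alpha'})=0$ for $\alpha\ne\alpha'$. This contradicts the choice of $n$.
\end{proof}

A ccc $\sigma$-subalgebra is a complete subalgebra. So $W:=V[r,c]$ is a generic extension of $V$ by the ccc algebra $\Aor$, and $|\Aor|\le\lambda^{\aleph_0}=\lambda$.

Each $\Aor$-name $\dot y$ for a real is given by a Borel function of countably many $r(j)$ and $c_i$. Hence it has a \emph{support} $(J,A)\in V$. By this we mean that $J\subseteq\lambda$ is countable, $A\in[\lambda]^{<\kappa}$, $A_i\subseteq A$ for all $i\in J$, and $\dot y$ is forced to lie in $V[G\res J][r\res A]$.

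\begin{lemma}\label{lem:generic}
Let $J,A\subseteq\lambda$ be in $V$.
\begin{enumerate}[\rm(i)]
\item If $j\notin A$, then $r(j)$ is random over $V[G][r\res A]$.
\item If $i\notin J$, then $c_i$ is Cohen over $V[G\res J][r\res A_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the usual factorization of the measure algebra. For (ii), work in $V[G\res J]$. A dense open subset of $2^{<\omega}$ in the extension by $r\res A_i$ has the form $D(r)$, where $D$ is a measurable function of $x\res A_i$ whose values are dense open sets.

Given $p\in\Por_i$ and $\varepsilon>0$, choose an extension of $p(x)$ in $D(x)$, measurably in $x\res A_i$. Outside a set of measure less than $\varepsilon$, these extensions can be padded to a common length. Approximating the new digits by a continuous function gives $q\le p$ with $q(x)\in D(x)$ outside a set of measure less than $2\varepsilon$. By genericity, $g_i(x)$ has an initial segment in $D(x)$ for almost all $x$, and therefore for $x=r$.
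\end{proof}

To compute the additivity we intersect covers read off from Cohen reals, as in Pawlikowski \cite{Pa} and in \cite{BCM}. The use of a measure to keep additivities small goes back to Kamburelis \cite{Ka} for $\Nwf$ and to \cite{BCM} for $\SN$.

\begin{lemma}\label{lem:add}
In $W$ there are $\aleph_1$ many strong measure zero sets whose union is not null.
\end{lemma}

\begin{proof}
Using a pairing function, view each $e\in2^\omega$ as a sequence of \emph{columns} $(e)_k\in2^\omega$. For $f\in\omega^\omega$ let $O(e,f):=\bigcup_k[(e)_k\res f(k)]$.

In $V$ there are at most $\lambda$ nice $\Aor$-names $\dot f$ for members of $\omega^\omega$. Fix a support $(J_{\dot f},A_{\dot f})$ for each. Choose pairwise distinct indices $i(\alpha,\dot f)\notin J_{\dot f}$, for $\alpha<\omega_1$, with $A_{i(\alpha,\dot f)}\supseteq A_{\dot f}$. In $W$ put
\[X_\alpha:=\bigcap_{\dot f}O(c_{i(\alpha,\dot f)},f),\]
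where $f$ is the value of $\dot f$. Clearly $X_\alpha\in\SN$.

Call a non-empty closed set $K\subseteq2^\omega$ \emph{self-supporting} if each non-empty $K\cap[s]$ has positive measure. The complement of any null set contains such a set. So it suffices to show that every self-supporting $K$ coded in $W$ meets some $X_\alpha$.

Define $\pi_K:2^{<\omega}\to2^{<\omega}$ recursively. Let $\pi_K(\emptyset)=\emptyset$. Let $\pi_K(s^\frown d)$ be $\pi_K(s)^\frown d$ if this string extends to a member of $K$, and $\pi_K(s)^\frown(1-d)$ otherwise. This induces a map $\pi_K:2^\omega\to K$.

Let $(J,A)$ support a name for the code of $K$. Choose $m\notin J$ with $A_m\supseteq A$, and put $y:=\pi_K(c_m)\in K\cap W$. Since $J$ is countable, there is an $\alpha<\omega_1$ such that $i(\alpha,\dot f)\notin J\cup\{m\}$ for all $\dot f$. We show that $y\in X_\alpha$. Fix $\dot f$ and let $i:=i(\alpha,\dot f)$.

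\smallskip
\emph{Case 1: $m\in J_{\dot f}$.} Then $A\subseteq A_m\subseteq A_{\dot f}\subseteq A_i$, so $y$ and $f$ lie in $V[G\res(J\cup J_{\dot f})][r\res A_i]$. By Lemma \ref{lem:generic}, $c_i$ is Cohen over this model. Hence $y\in O(c_i,f)$.

\smallskip
\emph{Case 2: $m\notin J_{\dot f}$.} Work in $V[G\res(\lambda\menos\{m,i\})]$. Here there are measurable functions $x\mapsto K_x$ and $x\mapsto f_x$ with $K=K_r$ and $f=f_r$. We may assume that every $K_x$ is self-supporting and depends only on $x\res A$. Let $(p_m,p_i)\in\Por_m\times\Por_i$ and $\varepsilon>0$. We find an extension that forces
\begin{equation}\label{eq:hit}
\mu(\{x:\pi_{K_x}(g_m(x))\notin O(g_i(x),f_x)\})<2\varepsilon.
\end{equation}
By genericity the set in \eqref{eq:hit} is then null. So $r$ avoids it, which means that $y\in O(c_i,f)$.

Let $n_0$ be the length of $p_m$. Choose $k_0$ such that $p_i$ determines no digit of any column $k\ge k_0$. For every $x$, the set $K_x\cap[\pi_{K_x}(p_m(x))]$ has positive measure, so almost every sequence of reals has a term in it. By Fubini's theorem there is one sequence $\la y_k:k\ge k_0\ra$ that has a term in this set for almost every $x$. Let $k(x)$ be the least index of such a term. It is a measurable function of $x\res A_m$.

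Choose $k_1$ and $n\ge n_0$ such that $k(x)<k_1$ and $f_x(k(x))\le n$ outside a set of measure less than $\varepsilon$. Extend $p_i$ by constant digits to a condition $q_i$ that makes column $k$ begin with $y_k\res n$, for $k_0\le k<k_1$. By approximation, extend $p_m$ to a condition $q_m$ of length $n$ such that
\[q_m(x)=p_m(x)\cup y_{k(x)}\res[n_0,n)\]
outside a set of measure less than $\varepsilon$. For $x$ outside both exceptional sets, $\pi_{K_x}(q_m(x))=y_{k(x)}\res n$. This string is an initial segment of column $k(x)$ of $q_i(x)$, and its length is at least $f_x(k(x))$. So $(q_m,q_i)$ forces \eqref{eq:hit}.
\end{proof}

\begin{theorem}\label{thm:four}
The ccc algebra $\Aor$ forces:
\begin{enumerate}[\rm(I)]
\item $\add(\SN)=\aleph_1$;
\item $\cov(\Mwf)=\non(\SN)=\non(\Nwf)=\kappa$;
\item $\cov(\Nwf)=\cov(\SN)=\cfrak=\lambda$;
\item $\lambda<\dfrak_\lambda\le\cof(\SN)\le2^\lambda$.
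\end{enumerate}
If moreover $\lambda^{<\lambda}=\lambda$ and $\lambda_2^\lambda=\lambda_2$, then some cofinality preserving poset forces {\rm(I)--(III)} and $\cof(\SN)=\lambda_2$.
\end{theorem}

\begin{proof}
(I) follows from Lemma \ref{lem:add} and (S1).

(II) Consider fewer than $\kappa$ many Borel meager sets in $W$. By the ccc, their codes have names in a ground model set of size less than $\kappa$. Taking unions of supports, we find $J,A\in[\lambda]^{<\kappa}\cap V$ such that all the codes lie in $V[G\res J][r\res A]$. Choose $i\notin J$ with $A_i\supseteq A$. By Lemma \ref{lem:generic}(ii), $c_i$ avoids all these sets. So $\kappa\le\cov(\Mwf)$.

By Lemma \ref{lem:generic}(i), a Borel null set whose code has support $(J,A)$ contains $r(j)$ only if $j\in A$. Hence, in $W$,
\begin{equation}\label{eq:sier}
|\{j<\lambda:r(j)\in N\}|<\kappa\quad\text{for every }N\in\Nwf.
\end{equation}
So $\{r(j):j<\kappa\}$ is not null, and $\non(\Nwf)\le\kappa$. Now apply (S1) and (S2).

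(III) By \eqref{eq:sier} and the regularity of $\lambda$, fewer than $\lambda$ null sets cannot cover all the $r(j)$. So $\lambda\le\cov(\Nwf)\le\cov(\SN)\le\cfrak$. Counting nice names gives $\cfrak\le\lambda$.

(IV) Work in $W$. The inequality $\lambda<\dfrak_\lambda$ holds by diagonalization, and $\cof(\SN)\le2^\cfrak=2^\lambda$. Let $I:=\{i:A_i=\emptyset\}$, a set of size $\lambda$. For $i\in I$, let $e_i:2^\omega\to2^\omega$ be the continuous map that reads off the digits at the positions where $c_i$ equals $1$. Given $F\in\lambda^I$, let $x_i^F$ be the real that is zero wherever $c_i$ is zero and satisfies $e_i(x^F_i)=r(F(i))$. Put $Z_F:=\{x_i^F:i\in I\}$.

We claim that $Z_F\in\SN$. Let $h\in\omega^\omega$ have a name with support $(J,A)$. Since random forcing is $\omega^\omega$-bounding, $h\le h'$ for some $h'\in V[G\res J]$. For $i\in I\menos J$, the real $c_i$ is Cohen over $V[G\res J]$, so it has an $h'$-gap. Then $x_i^F$ has an $h$-gap. As $J$ is countable, Lemma \ref{lem:conc} proves the claim.

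If $X\in\SN$, then each $e_i[X]$ is in $\SN$, hence null. By \eqref{eq:sier}, $F_X(i):=\sup\{j:r(j)\in e_i[X]\}$ is below $\lambda$. Moreover, $Z_F\subseteq X$ implies $F\le F_X$. So $X\mapsto F_X$ sends cofinal subsets of $\SN$ to cofinal subsets of $\lambda^I$, and $\dfrak_\lambda\le\cof(\SN)$.

For the last assertion, first force as in \cite{Ca} with the partial functions from $\lambda_2\times\lambda$ to $\lambda$ of size less than $\lambda$. This preserves cofinalities and $\lambda^{<\lambda}=\lambda$, and it forces $\dfrak_\lambda=2^\lambda=\lambda_2$. Then force with $\Aor$ as defined in that extension. Being ccc of size at most $\lambda$, it changes neither $\dfrak_\lambda$ nor $2^\lambda$. So (IV) gives $\cof(\SN)=\lambda_2$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem \ref{thmA} settles (Q2) for four of its five cardinals. We do not know the answer for the fifth.

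\begin{question}
Is $\cof(\SN)<\non(\Nwf)$ consistent?
\end{question}

In Theorem \ref{thmB} the additivity is $\aleph_1$, and our method gives no other value.

\begin{question}
Is $\aleph_1<\add(\SN)<\non(\SN)<\cov(\SN)$ consistent?
\end{question}

The inequalities valid for every ideal allow twelve patterns of equalities and strict inequalities among the four cardinals. Eight of them are realized by CH, Laver's model of the Borel conjecture \cite{La}, (C3)--(C5), and Theorems \ref{thmA} and \ref{thmB}. The other four, which we have not decided, are the cases of the following question.

\begin{question}
Is it consistent that $\add(\SN)<\non(\SN)$ and
\[\cof(\SN)=\max\{\cov(\SN),\non(\SN)\}?\]
\end{question}

\end{document}
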